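\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper]{geometry}
\usepackage{amsthm,amssymb}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Pairwise Independence and the Order of Offers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A decision maker inspects offers one at a time and may keep one. Any two
offers are independent, but their joint distribution is otherwise
unrestricted. I show that the share of the expected best offer that she can
guarantee is the same whether the order is random, she chooses the order, or
the offers are exchangeable. This share lies between $0.6$ and $0.714$. The
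upper bound proves that the guarantees known for independent offers fail under
pairwise independence, both with identical distributions and with a free
choice of order. The lower bound improves on the previous $0.529$ and is
secured by a declining threshold that depends only on the marginals. The exact
share remains open.
\end{abstract}
\maketitle

\section{Introduction}

A seller must often answer one offer before she sees the next. Prophet
inequalities measure the cost of doing so by comparing her expected payoff
with that of a prophet, who takes the best offer in hindsight. When the offers
are independent, she can secure half of the prophet's payoff in any order. The
best known guarantees rise to $0.688$ when the order is random, to $0.7258$
when she chooses it, and to $0.745$ when the offers are identically
distributed.

Independence is a demanding assumption. A seller's records may show that no
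buyer's value predicts another's, yet say little about groups of five or ten
buyers. An employer may know how any two applicants compare without knowing
whether good applicants come in bunches. In each case the decision maker (DM)
has grounds only for \emph{pairwise} independence, and a guarantee is useful
to her only if it holds for the worst joint distribution consistent with it.

How much does this cost her? The question goes back to
\citet{Caragiannisetal2021}. For an adversarial order,
\citet{AbdallahWajc2026} recently showed that the guarantee falls strictly
below one half. For a random or freely chosen order they obtain a guarantee of
$0.529$. That leaves a wide gap, and it leaves open whether anything is lost
in these more favorable settings.

I settle the latter question for a free order and for identically distributed
offers, and I narrow the gap in all three settings. The first result shows
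that under pairwise independence the three problems are one. Random order,
free order, and exchangeable offers have exactly the same optimal guarantee,
denoted $c^*$. The other two results show that
\[
0.6\le c^*\le 0.714 .
\]
Since $0.714$ is below both $0.7258$ and $0.745$, pairwise independence is
strictly costly with a free order and with identical distributions. I do not
determine $c^*$ exactly. Nor do I decide whether it is strictly below the
optimal guarantee for independent offers in random order, which is itself
unknown.

The rule behind the lower bound is easy to describe. Spread the arrivals over
the unit interval, and accept an offer at time $t$ if the expected number of
better offers, computed from the marginals, is at most $11t/4$. For every
level $v$, this rule obtains more than $v$ with at least $3/5$ of the
probability that the prophet does. The decline in the threshold is essential,
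as no constant threshold guarantees more than $7/12$.

After a review of related work, Section~\ref{sec:primitives} sets up the
model. Section~\ref{sec:protocols} illustrates what pairwise independence
permits, defines the protocols, and shows that they are equivalent.
Section~\ref{sec:guarantees} gives the two bounds.
Section~\ref{sec:applications} turns to risk attitudes, posted prices, and the
value of knowing the joint distribution. Proofs not given in the text are in
the appendix.

\subsection*{Related Literature}

The guarantee of one half is due to Krengel, Sucheston and Garling
\citep{KrengelSucheston1978}. For independent and identically distributed
offers, the problem was posed by \citet{HillKertz1982}, and
\citet{Correaetal2017} attain the optimal guarantee of about $0.745$.
\citet{Esfandiarietal2017} introduce the random order, or prophet secretary,
problem and prove a guarantee of $1-1/e$. Its value under independence is at
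least $0.688$ \citep{Chenetal2025} and at most $0.7235$
\citep{Giambartolomeietal2023}. With a free order, \citet{PengTang2022} obtain
$0.7251$. \citet{BubnaChiplunkar2023} raise this to $0.7258$ and show that
choosing the order is strictly better than drawing it at random.
Theorem~\ref{thm:equivalence} shows that this advantage disappears under
pairwise independence.

\citet{Caragiannisetal2021} prove a guarantee of $\sqrt2-1$ for pairwise
independent offers in an adversarial order. \citet{Guptaetal2024} and
\citet{Dughmietal2024} study the selection of several offers. The closest
paper is \citet{AbdallahWajc2026}. They place the adversarial order guarantee
between $0.439$ and $525/1109\approx0.473$, and obtain their $0.529$ from a
single random threshold. They also show that knowing the joint distribution
does not change the optimal guarantee in an adversarial or random order. The
criterion itself, a worst case over joint distributions with given marginals,
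is familiar from robust mechanism design; see \citet{Carroll2017}.

Several tools below come from earlier work. Uniform arrival times are used by
\citet{Ehsanietal2018}. Declining quantile thresholds, compared with the
prophet one level at a time, are used by \citet{Correaetal2021}. Their upper
bound and that of \citet{Giambartolomeietal2023} combine a sure offer with a
rare jackpot, as mine does. Drawing a count with the right first two moments
and then a uniformly random subset is a standard way to produce pairwise
independent variables; see, for example, \citet[Lemma 2.5]{AbdallahWajc2026}.
Lemma~\ref{lem:union} is a case of the inequality of
\citet{DawsonSankoff1967}.

\section{Primitives}\label{sec:primitives}

There are finitely many \emph{offers} $V_1,\dots,V_n$, which are nonnegative
random variables with joint distribution $\pi$ and marginals
$\mu_1,\dots,\mu_n$. The prophet's payoff is
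\[
P(\pi)=\E\big[\max_i V_i\big].
\]
Let $\Pi$ be the set of all such distributions, for any number of offers, under
which $V_i$ and $V_j$ are independent whenever $i\ne j$ and $0<P(\pi)<\infty$.
A distribution is \emph{exchangeable} if it is unchanged by every permutation
of the offers. Write $\Pi^e$ for the exchangeable members of $\Pi$.

The DM sees the offers in sequence. She either accepts the current one, which
ends the problem and gives her its value, or rejects it for good. She receives
zero if she accepts none. A \emph{rule} specifies this choice, possibly at
random, as a function of what she has seen. She may use her knowledge of $\pi$
in selecting a rule. This makes the upper bounds stronger, and the rule that
gives the lower bound uses only the marginals.

\section{Protocols}\label{sec:protocols}

\subsection{An illustration}

Suppose that each of many offers is worth $0$ or $1$, and that the expected
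number of ones is one. Under independence, there is at least one with
probability close to $1-1/e$.

Pairwise independence allows two quite different patterns. In the first, there
are either no ones or two of them, each with probability close to one half. In
the second, there is almost always exactly one. Taken alone, this would make
the offers negatively correlated. But a rare event in which very many offers
equal one can restore pairwise independence while having almost no effect on
anyone's payoff.

The first pattern shows why one cannot replace the prophet by a benchmark
computed from the marginals. Such a benchmark must be close to one because of
the second pattern, while no rule earns much more than one half in the first.
The second pattern suggests that an offer can be hidden among many zeros
without violating pairwise independence. Doing so for all offers at once gives
the equivalence below.

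\subsection{Ways of seeing the offers}

I consider three protocols, listed from least to most favorable.

\begin{defn}
Under \emph{anonymous arrival}, offer $i$ arrives at time $T_i$, where
$T_1,\dots,T_n$ are independent, uniform on $[0,1]$, and independent of the
offers. The DM sees only the times and values of the positive offers.

Under \emph{random order}, she sees the index and value of each offer, in a
uniformly random order that is independent of the values.

Under \emph{free order}, she chooses at each step which of the remaining offers
to inspect, in light of the values seen so far.
\end{defn}

Let $A(\pi)$, $R(\pi)$, and $F(\pi)$ be the suprema of her expected payoff
under these protocols. A DM who chooses the order can choose it at random. One
who faces a random order can draw $n$ uniform times, sort them, and attach
them to the offers as they come. Hence
\begin{equation}\label{eq:order}
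A(\pi)\le R(\pi)\le F(\pi).
\end{equation}

When $\pi$ is exchangeable, the offers not yet inspected remain exchangeable
given the history, and their conditional distribution depends only on the
values seen. Every way of choosing the order then produces the same
distribution of observed values. In that case $F(\pi)$ is also the value of
inspecting the offers in the order of their indexes.

\subsection{Equivalence}

The inequalities in \eqref{eq:order} can be strict for a given distribution,
but the worst cases coincide.

\begin{thm}\label{thm:equivalence}
The optimal guarantees under anonymous arrival, random order, free order, and
exchangeability are equal:
\[
\inf_{\pi\in\Pi}\frac{A(\pi)}{P(\pi)}
=\inf_{\pi\in\Pi}\frac{R(\pi)}{P(\pi)}
=\inf_{\pi\in\Pi}\frac{F(\pi)}{P(\pi)}
=\inf_{\pi\in\Pi^e}\frac{F(\pi)}{P(\pi)} .
\]
\end{thm}

Denote the common value by $c^*$. In the worst case, it does not help the DM to
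learn who makes each offer, to decide whom to approach first, or to know that
all offers are alike.

The proof scatters the $n$ offers at random among a large number of zeros. The
result is exchangeable. It is not pairwise independent, because two positions
never hold the same original offer. For each $i$, I add a rare event in which
many positions hold independent copies of $V_i$. These events can be weighted
to supply exactly the missing pairs, and their contribution to payoffs is
negligible.

\section{Guarantees}\label{sec:guarantees}

\subsection{A declining threshold}

Let $\xi_1,\dots,\xi_n$ be uniform on $[0,1]$ and independent of each other and
of everything else. The \emph{rank} of offer $i$ is $X_i=r(V_i,\xi_i)$, where
\[
r(v,\xi)=\sum_{j}\mu_j\big((v,\infty)\big)+\xi\sum_j\mu_j\big(\{v\}\big).
\]
This is the ex ante expected number of offers better than $v$, with ties broken
at random. Good offers have low ranks. The DM can compute a rank from the value
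of the offer and the sum of the marginals.

\begin{defn}
The \emph{linear rule} accepts the first positive offer for which
$X_i\le\frac{11}{4}T_i$.
\end{defn}

The linear rule is available under anonymous arrival, and so under each
protocol.

\begin{thm}\label{thm:lower}
Let $W$ be the payoff of the linear rule. For every $\pi\in\Pi$ and $v\ge0$,
\[
\Pr(W>v)\ge\tfrac35\Pr\big(\max_iV_i>v\big).
\]
Consequently, $c^*\ge 3/5$.
\end{thm}

To see the idea, call an offer good if it exceeds $v$. There is a time $\tau$
before which only good offers are accepted and after which every good offer is
acceptable. The proof follows a single good offer, selected without reference
to whether it arrives before or after $\tau$. If it arrives after $\tau$, the
DM succeeds unless a bad offer has been accepted first. This contributes a term
proportional to the prophet's actual probability of success. If it arrives
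before $\tau$, it must clear a stricter threshold, and a second moment bound
shows that it can often be selected so that it does. Pairwise independence also
limits the harm done by bad offers, since conditioning on one offer being good
leaves the marginal of every other offer unchanged.

\subsection{A limit for all rules}

\begin{thm}\label{thm:upper}
The optimal guarantee satisfies $c^*<0.714$.
\end{thm}

The example has a sure low offer, a rare jackpot, and a number of high offers
equal to $0$, $1$, or $4$. The jackpot is always accompanied by exactly one
high offer, so accepting a high offer early puts it at risk. Pairwise
independence allows this while leaving a probability close to one quarter that
no high offer comes. The DM therefore cannot afford to ignore the low offer
either.

Two published results provide the comparison with independence. If the offers
are independent and identically distributed, some rule earns at least
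$0.745\,P(\pi)$ \citep{Correaetal2017}. If they are independent, then
$F(\pi)\ge0.7258\,P(\pi)$ \citep{BubnaChiplunkar2023}.
Theorems~\ref{thm:equivalence} and~\ref{thm:upper} show that neither extends.

\begin{cor}\label{cor:separation}
There are pairwise independent, identically distributed offers for which
$F(\pi)<0.714\,P(\pi)$. Hence replacing independence by pairwise independence
strictly lowers the optimal guarantee, both for identically distributed offers
and for a free order.
\end{cor}

The strict loss also follows from Theorem~\ref{thm:equivalence} and the bound
of $0.7235$ in \citet{Giambartolomeietal2023}. Theorem~\ref{thm:upper} gives a
smaller constant and a self-contained proof.

\section{Applications and extensions}\label{sec:applications}

\subsection{Attitudes toward risk}

Theorem~\ref{thm:lower} compares distributions and not merely their means.
Integrating it against a utility index gives the following.

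\begin{cor}
For every continuous, increasing $u:[0,\infty)\to[0,\infty)$ with $u(0)=0$ and
every $\pi\in\Pi$, the linear rule satisfies
$\E[u(W)]\ge\frac35\,\E[u(\max_iV_i)]$.
\end{cor}

An intermediary can thus act for a client without knowing either the joint
distribution of the offers or the client's risk aversion.

\subsection{Posted prices}

Interpret $V_i$ as the value of buyer $i$ for a single good. The linear rule is
then a price that is the same for all buyers and falls over time, with
indifferent buyers rationed at random. A buyer who cannot delay does best to
purchase when her value exceeds the price. By Theorem~\ref{thm:lower}, this
mechanism realizes at least $3/5$ of the efficient surplus.

A \emph{constant price rule} fixes a price and a probability $p$. It treats an
offer as acceptable if it exceeds the price, treats each offer equal to the
price as acceptable independently with probability $p$, and takes the first
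acceptable offer. The next result shows that such rules cannot match the linear
rule.

\begin{prop}\label{prop:constant}
For every $c>7/12$, there is $\pi\in\Pi$ for which every constant price rule
earns less than $c\,P(\pi)$ under random order.
\end{prop}

The same distribution works for all prices, so randomizing the price does not
help.

\subsection{The value of knowing the joint distribution}

The \emph{price of ignorance} is the largest share that a DM who knows only the
marginals can guarantee of the payoff of a DM who knows $\pi$.
\citet[Theorem 1.2]{AbdallahWajc2026} prove that, for pairwise independent
offers in random order, it equals the optimal guarantee against the prophet. It
therefore equals $c^*$ and lies between $0.6$ and $0.714$. Ignorance of the
higher order correlations never needs to cost the DM more than $40$ percent of
her payoff, and for some marginals it unavoidably costs more than $28$ percent
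in the worst case.

\newpage
\appendix
\section{Proofs}

\begin{lem}\label{lem:hide}
For every $\pi\in\Pi$ and $\delta>0$, there is $\pi'\in\Pi^e$ with
$F(\pi')\le A(\pi)+\delta$ and $P(\pi')\ge P(\pi)-\delta$.
\end{lem}

\begin{proof}
Fix $\eta\in(0,1/n)$. For an integer $N>n$, set
\[
\theta=\frac{N(1-\eta)^2}{N-1},\qquad \rho=\frac{1-\eta}{\eta(N-1)}.
\]
Since $(1-\eta)^2+n\eta^2<1$, both $\theta+n\eta^2\le1$ and $\rho\le1$ hold for
large $N$. Draw $V_1',\dots,V_N'$ from one of the following regimes, and let
$\pi'$ be their distribution.
\begin{itemize}
\item With probability $\theta$, draw $(V_1,\dots,V_n)$ from $\pi$, put these
values in $n$ distinct, uniformly random positions, and put zero elsewhere.
\item For each $i\le n$, with probability $\eta^2$, let the positions be
independent, each holding a draw from $\mu_i$ with probability $\rho$ and zero
otherwise.
\item With the remaining probability, put zero everywhere.
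\end{itemize}
Each regime is exchangeable, so $\pi'$ is too.

Write $\mu=\sum_i\mu_i$. For Borel sets $C,D\subseteq(0,\infty)$ and $k\ne l$,
\[
\Pr(V_k'\in C)=\Big(\frac{\theta}{N}+\eta^2\rho\Big)\mu(C)
=\frac{1-\eta}{N-1}\,\mu(C),
\]
and pairwise independence of $\pi$ gives
\begin{align*}
\Pr(V_k'\in C,\,V_l'\in D)
&=\frac{\theta}{N(N-1)}\sum_{i\ne j}\mu_i(C)\mu_j(D)
+\eta^2\rho^2\sum_i\mu_i(C)\mu_i(D)\\
&=\Big(\frac{1-\eta}{N-1}\Big)^2\mu(C)\mu(D).
\end{align*}
The product formula extends to sets containing zero by taking complements.
Also $\theta P(\pi)\le P(\pi')<\infty$. Hence $\pi'\in\Pi^e$.

By exchangeability, to bound $F(\pi')$ it suffices to consider a rule $\sigma$
that inspects the positions in the order $1,\dots,N$. The regimes of the second
kind contribute at most the expected sum of the offers in them, which is
\[
\eta^2\rho N\sum_i\E[V_i]\le2\eta\sum_i\E[V_i].
\]
Let $w\le P(\pi)$ be the expected payoff of $\sigma$ conditional on the first
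regime. A DM facing $\pi$ under anonymous arrival can imitate $\sigma$. She
treats a positive offer arriving at time $T$ as the content of position
$\lceil NT\rceil$, and treats positions with no arrival as zeros. The event
that $\lceil NT_1\rceil,\dots,\lceil NT_n\rceil$ are distinct is independent of
the offers and has probability at least $1-n^2/N$. Conditional on it, she
reproduces the first regime. Thus $A(\pi)\ge(1-n^2/N)w$, and
\[
F(\pi')\le A(\pi)+\frac{n^2}{N}P(\pi)+2\eta\sum_i\E[V_i].
\]
Choosing $\eta$ small and then $N$ large gives both inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equivalence}]
By \eqref{eq:order} and $\Pi^e\subseteq\Pi$, each of the four infima is at most
the next. By Lemma~\ref{lem:hide}, the last is at most the first.
\end{proof}

\begin{lem}\label{lem:union}
If finitely many pairwise independent events have probabilities summing to $y$,
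then their union has probability at least
$\max\{y-\frac12y^2,\ \frac23y-\frac16y^2\}$.
\end{lem}

\begin{proof}
Let $K$ count the events that occur. Then $\E[K]=y$ and $\E[K(K-1)]\le y^2$.
For every integer $k\ge0$, the indicator of $k\ge1$ is at least
$k-\frac12k(k-1)$ and at least $\frac23k-\frac16k(k-1)$. Take expectations.
\end{proof}

For the next two lemmas and the proof of Theorem~\ref{thm:lower}, set $M=11/4$
and
\[
g(s)=-\int_0^s\ln(1-u)\,du,\qquad
B(\tau)=\int_0^{1-\tau}\big(1-e^{-Mg(s)}\big)\,ds
\]
for $s,\tau\in[0,1]$.

Add offers equal to zero, if necessary, so that $n\ge3$. This changes no rank
of a positive offer. Call offer $i$ \emph{acceptable} if $X_i\le MT_i$. I
analyze the rule that takes the first acceptable offer even when it equals
zero. Its payoff never exceeds that of the linear rule.

The ranks are pairwise independent. If $I$ is an independent, uniformly random
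index, then $X_I/n$ is the randomized upper quantile of $V_I$ and so is uniform
on $[0,1]$. Therefore, for every measurable $\phi\ge0$,
\begin{equation}\label{eq:intensity}
\sum_i\E[\phi(X_i)]=\int_0^n\phi(x)\,dx .
\end{equation}
Given $L\in[0,n]$, call offer $i$ \emph{good} if $X_i\le L$ and \emph{bad}
otherwise. Let $f(L)$ be the probability that there is a good offer, and let
$w(L)$ be the probability that the rule takes one.

\begin{lem}\label{lem:win}
Let $L=M\tau$ with $0<\tau<1$. Then
\[
w(L)\ge\tau\max\Big\{\frac L2-\frac{L^2}8,\ \frac L3-\frac{L^2}{24}\Big\}
+(1-\tau)f(L)-\min\{1,L\}\,B(\tau).
\]
\end{lem}

\begin{proof}
First, construct the arrival times in two stages. Let $S_1,\dots,S_n$ and
$U_1,\dots,U_n$ be independent and uniform on $[0,1]$, and independent of the
offers and their ranks. Put $T_i=S_i$ if $S_i>\tau$ and $T_i=\tau U_i$
otherwise. These times have the required distribution.

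Call offer $i$ \emph{marked} if $X_i\le LU_i$. A marked offer is good. It is
also acceptable whatever the value of $S_i$, because $MT_i\ge LU_i$ in both
cases. The events that the offers are marked are pairwise independent. By
\eqref{eq:intensity}, their probabilities sum to $\int_0^L(1-x/L)\,dx=L/2$. Let
$\mathcal M$ be the event that some offer is marked and $\mathcal G$ the event
that some offer is good. Lemma~\ref{lem:union} gives
\begin{equation}\label{eq:marked}
\Pr(\mathcal M)\ge\max\Big\{\frac L2-\frac{L^2}8,\ \frac L3-\frac{L^2}{24}\Big\}.
\end{equation}

Second, condition on $(X,U)$. On $\mathcal G$, let $d$ be the smallest index of
a marked offer if there is one, and the smallest index of a good offer
otherwise. The variables $S_i$ remain independent and uniform. A bad offer $j$
has $X_j/M>\tau$. It is therefore acceptable if and only if $S_j\ge X_j/M$, and
then it arrives at time $S_j>\tau$. The rule takes a good offer in each of two
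disjoint cases:
\begin{itemize}
\item offer $d$ is marked and $S_d\le\tau$;
\item $S_d>\tau$ and no bad offer $j$ has $X_j/M\le S_j\le S_d$.
\end{itemize}
Indeed, in either case offer $d$ is acceptable and no acceptable bad offer
precedes it. Define
\[
Z=\int_\tau^1\Big(1-\prod_{j\text{ bad}}\big[1-(t-X_j/M)^+\big]\Big)\,dt\ \ge0 .
\]
On $\mathcal G$, the two cases have conditional probabilities
$\tau\ind_{\mathcal M}$ and $1-\tau-Z$. Hence
\begin{equation}\label{eq:two}
w(L)\ge\tau\Pr(\mathcal M)+(1-\tau)f(L)-\E[\ind_{\mathcal G}Z].
\end{equation}

Third, bound the last term. For $t\in(\tau,1)$, let
\[
Y_j(t)=-\ind\{X_j>L\}\,\ln\big[1-(t-X_j/M)^+\big]\ \ge0 .
\]
By \eqref{eq:intensity},
\[
\sum_j\E[Y_j(t)]=-\int_L^{Mt}\ln(1-t+x/M)\,dx=Mg(t-\tau).
\]
The product in the definition of $Z$ equals $\exp(-\sum_jY_j(t))$. By Jensen's
inequality its expectation is at least $e^{-Mg(t-\tau)}$. Integrating over $t$
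gives $\E[\ind_{\mathcal G}Z]\le\E[Z]\le B(\tau)$.

Now condition on $X_i\le L$, for any $i$ for which this has positive
probability. Then $Y_i(t)=0$, and pairwise independence leaves the expectation
of each other $Y_j(t)$ unchanged. The same argument gives
$\E[Z\mid X_i\le L]\le B(\tau)$. Therefore
\[
\E[\ind_{\mathcal G}Z]\le\sum_i\E\big[\ind\{X_i\le L\}Z\big]
\le B(\tau)\sum_i\Pr(X_i\le L)=L\,B(\tau).
\]
Substituting these two bounds and \eqref{eq:marked} into \eqref{eq:two} proves
the lemma.
\end{proof}

\begin{lem}\label{lem:numbers}
Let
\[
H_1(\tau)=\frac25-\frac{21}{20}\tau+\frac{33}{32}\tau^2,\qquad
H_2(\tau)=\frac25-\tau+\frac{11}{12}\tau^2-\frac{121}{384}\tau^3 .
\]
Then $B\le H_1$ on $[0,2/5]$ and $B\le H_2$ on $[2/5,1]$.
\end{lem}

\begin{proof}
The integral of $g$ from $0$ to $s$ is
\[
G(s)=\frac{3s^2-2s}{4}-\frac{(1-s)^2\ln(1-s)}{2},
\]
with $G(1)=1/4$. By Jensen's inequality, the average of $1-e^{-Mg}$ over
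$[\frac{k-1}{10},\frac k{10}]$ is at most
\[
1-\exp\Big(-10M\Big[G\big(\tfrac k{10}\big)-G\big(\tfrac{k-1}{10}\big)\Big]\Big).
\]
For $k=1,\dots,10$, these numbers are less than
\[
.005,\quad .034,\quad .092,\quad .177,\quad .285,\quad
.410,\quad .542,\quad .672,\quad .791,\quad .893 .
\]
Their partial sums, divided by ten, give the upper bounds for $B$ in the
following tables. The values of $H_1$ and $H_2$ are rounded down.
\[
\begin{array}{c|ccccc}
\tau&0&.1&.2&.3&.4\\\hline
B\le&.3901&.3008&.2217&.1545&.1003\\
H_1\ge&.4000&.3053&.2312&.1778&.1450
\end{array}
\]
\[
\begin{array}{c|ccccccc}
\tau&.4&.5&.6&.7&.8&.9&1\\\hline
B\le&.1003&.0593&.0308&.0131&.0039&.0005&0\\
H_2\ge&.1265&.0897&.0619&.0410&.0253&.0127&.0015
\end{array}
\]

It remains to pass between the grid points. The integrand defining $B$ is
increasing, so $B$ is convex and lies below its chords. A function whose second
derivative is at most $C\ge0$ lies no more than $C/800$ below its chord on an
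interval of length $1/10$. For $H_1$, take $C=33/16$. Then $C/800<.0026$, while
each gap in the first table is at least $.0045$. For $H_2$, note that
$H_2''(\tau)=\frac{11}6-\frac{121}{64}\tau<1.08$ on $[2/5,1]$. With $C=1.08$
one has $C/800<.0014$, while each gap in the second table is at least $.0015$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $v\ge0$ and put $L=\sum_j\Pr(V_j>v)$. If $V_i>v$, then $X_i\le L$. By
\eqref{eq:intensity}, the probabilities of both kinds of events sum to $L$.
Hence, almost surely, an offer is good if and only if it exceeds $v$. It
suffices to show that $w(L)\ge\frac35f(L)$. This is clear when $L=0$.

Suppose that $L\ge M$. Every acceptable offer is then good. The events that the
offers are acceptable are pairwise independent, and their probabilities sum to
$M/2=11/8$. Lemma~\ref{lem:union} gives
\[
w(L)\ge\frac23\cdot\frac{11}8-\frac16\cdot\frac{121}{64}=\frac{77}{128}>\frac35 .
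\]

Suppose that $L=M\tau$ with $0<\tau\le2/5$. Lemma~\ref{lem:union} gives
$f(L)\ge L-L^2/2$. By Lemmas~\ref{lem:win} and~\ref{lem:numbers},
\begin{align*}
w(L)-\tfrac35f(L)
&\ge\tau\Big(\frac L2-\frac{L^2}8\Big)
+\Big(\frac25-\tau\Big)\Big(L-\frac{L^2}2\Big)-L\,B(\tau)\\
&=L\,\big[H_1(\tau)-B(\tau)\big]\ge0 .
\end{align*}

Finally, suppose that $L=M\tau$ with $2/5<\tau<1$. Since $f(L)\le1$, the same
two lemmas give
\[
w(L)-\tfrac35f(L)\ge\tau\Big(\frac L3-\frac{L^2}{24}\Big)+\frac25-\tau-B(\tau)
=H_2(\tau)-B(\tau)\ge0 .
\]
Integrating over $v$ yields $A(\pi)\ge\frac35P(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix $m\ge4$ and let $\kappa=(1-1/m)/12$. Define $\pi_m$ as follows.
\begin{itemize}
\item One \emph{low} offer always equals $1/2$.
\item There are $m$ offers with values in $\{0,1\}$, and those equal to one are
\emph{high}. The number $K$ of high offers equals $0$, $1$, or $4$ with
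probabilities $3\kappa$, $1-4\kappa$, and $\kappa$. Given $K$, the set of high
offers is uniformly random.
\item A \emph{jackpot} equals $5m/6$ on an event $J\subseteq\{K=1\}$ of
probability $1/m$, and equals zero otherwise. Given $K=1$, the event $J$ is
independent of which offer is high.
\end{itemize}
Since $\E[K]=1$ and $\E[K(K-1)]=1-1/m$, each of the $m$ offers is high with
probability $1/m$, and any two are both high with probability $1/m^2$. Each is
also high with probability $1/m$ conditional on $J$. Thus $\pi_m\in\Pi$. As
$m\to\infty$,
\begin{equation}\label{eq:prophet}
P(\pi_m)\longrightarrow\frac56+\frac34+\frac18=\frac{20.5}{12}.
\end{equation}

Fix any rule under anonymous arrival. Let $a$ be its expected payoff when the
low offer is the only positive one. When the positive offers are exactly one
low and one high, let $b$ be its expected payoff, and let $\ell$ be the expected
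time remaining when it accepts, counted as zero if it never does.

On $J$, the DM behaves as in the latter situation until the jackpot arrives.
Its arrival time is uniform and independent of the others, so she has already
accepted an offer with probability $\ell$. When $K=4$, she earns at most one.
Her expected payoff is therefore at most
\begin{multline}\label{eq:payoff}
\kappa+3\kappa a+\Big(1-4\kappa-\frac1m\Big)b+\frac56(1-\ell)+\frac1m\\
=\frac{11+3a+8b-10\ell}{12}+O(1/m),
\end{multline}
where the error is uniform over rules.

I bound $3a+8b-10\ell$ by backward induction. With one low and one high offer,
accepting the value $v$ when time $s$ remains contributes $8v-10s$ to
$8b-10\ell$. For either order of the two offers, the times $s>u$ remaining at
the first and second arrivals have joint density one. Passing the first offer
at $s$ therefore contributes a density of at most $Q_{8v}(s)$, where $v$ is the
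value of the second offer and
\[
Q_q(s)=\int_0^s(q-10u)^+\,du=
\begin{cases}qs-5s^2&\text{if }s\le q/10,\\ q^2/20&\text{otherwise.}\end{cases}
\]
Accepting a first offer that is high contributes the density $s(8-10s)$.
Accepting a first offer that is low contributes $s(4-10s)$ to $8b-10\ell$. It
also contributes $3/2$ to $3a$, because the DM has seen the same history when
the low offer is alone. Consequently $3a+8b-10\ell\le I_1+I_2$, where
\begin{align*}
I_1&=\int_0^1\max\big\{8s-10s^2,\ Q_4(s)\big\}\,ds,\\
I_2&=\int_0^1\max\big\{\tfrac32+4s-10s^2,\ Q_8(s)\big\}\,ds .
\end{align*}

In $I_1$, the first term attains the maximum exactly when
$s\le s_1=(2+\sqrt2)/5$. Hence
\[
I_1=4s_1^2-\frac{10}3s_1^3+\frac45(1-s_1)=\frac{68+8\sqrt2}{75}<1.058 .
\]
In $I_2$, the first term attains the maximum exactly when
$s\le s_2=(\sqrt{46}-4)/10$. On that interval it exceeds the second by
$\frac32-4s-5s^2$. Since $\int_0^1Q_8(s)\,ds=176/75$,
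\[
I_2=\frac{176}{75}+\frac32s_2-2s_2^2-\frac53s_2^3<2.574 .
\]
By \eqref{eq:prophet} and \eqref{eq:payoff},
\[
c^*\le\limsup_{m\to\infty}\frac{A(\pi_m)}{P(\pi_m)}
\le\frac{11+1.058+2.574}{20.5}<0.714 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:constant}]
Fix integers $k,m\ge2$, a number $\delta\in(0,1)$, and values
$1+\delta>v_1>\dots>v_k>1$. There are $k$ independent blocks of $m$ offers. In
block $i$, a uniformly random set of offers has value $v_i$ and the rest have
value zero. The size of this set is $1$ with probability $1/m$, and is otherwise
equally likely to be $0$ or $2$. Let $J$ be the event that all $k$ sizes equal
one. A final offer equals $m^k$ on $J$ and zero otherwise, so its mean is one.

Each offer in a block is positive with probability $1/m$, both unconditionally
and given $J$. Any two offers in a block are both positive with probability
$1/m^2$. The offers are therefore pairwise independent. The prophet's payoff is
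at least $2-2^{-k}-o(1)$ as $m\to\infty$.

Making zero offers acceptable, or the final offer unacceptable on $J$, cannot
raise the DM's payoff. So consider a constant price that makes acceptable the
positive offers in the first $j$ blocks, and each positive offer in block $j+1$
with probability $p$. Here $0\le j\le k$, and $p=0$ if $j=k$. The probability
that some block has an acceptable offer converges, uniformly in $p$, to
$1-2^{-j}(1-p+p^2/2)$. Given $J$, the final offer precedes all other acceptable
offers with probability $\frac{1-p}{j+1}+\frac p{j+2}$. The DM thus earns at
most $h_j(p)+\delta+o(1)$, where
\[
h_j(p)=1-2^{-j}\Big(1-p+\frac{p^2}2\Big)+\frac{1-p}{j+1}+\frac p{j+2}.
\]

For $j\ge5$, one has $h_j(p)\le1+\frac1{j+1}\le\frac76$. For $j=0,\dots,4$,
maximizing the quadratic gives
\[
h_j(p)\le1-2^{-j}+\frac1{j+1}+2^{j-1}\Big(2^{-j}-\frac1{(j+1)(j+2)}\Big)^2 .
\]
These five bounds are at most $1.125$, $1.112$, $1.139$, $1.148$, and $1.145$,
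all below $7/6$. Choosing $\delta$ small, $k$ large, and then $m$ large makes
the ratio of the DM's payoff to the prophet's less than $c$ for every price and
every $p$.
\end{proof}

\end{document}
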